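\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem,tikz-cd}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^\infty}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\1}{\boldsymbol{1}}
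\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\les}{\lesssim}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\Res}[1]{(\mathrm{R}_{#1})}
\newcommand{\Mey}[1]{(\mathrm{M}_{#1})}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[Meyers estimates rule general Dirac-type operators]{Meyers estimates rule weakly elliptic systems and general Dirac-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J47, 47F10. Secondary: 35B65, 42B37.}
\keywords{Meyers exponent, elliptic systems, perturbed Hodge--Dirac operators, bisectoriality, Hodge decomposition, constant rank operators}

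\begin{document}

\begin{abstract}
For divergence-form equations with transversally independent and pointwise elliptic coefficients, Auscher, B\"ohnlein and Egert proved that the perturbed Dirac operator of the first-order approach is bisectorial in $\L^p$ precisely up to the Meyers exponent. They asked whether this persists for weakly elliptic systems, and whether it has an analogue for general Dirac-type operators. We answer both questions affirmatively. For systems we only need invertibility on the energy space, and the common exponent depends on the tangential block of the coefficients alone. For a general Dirac-type operator $T$, in particular for every perturbed Hodge--Dirac operator, the resolvent bounds are governed by a Meyers estimate for $\partial_tF+TF=0$. An example shows that in this generality the two properties can differ at their common endpoint.
\end{abstract}

\maketitle

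\section{Introduction}

Let $n,m\geq1$ and write $(t,x)$ for the points of $\R^{1+n}$. Our starting point is a system of $m$ equations
\begin{equation}\label{eq:system}
\cL U\coloneqq-\Div_{t,x}(A\nabla_{t,x}U)=0,\qquad A=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\end{equation}
with bounded, measurable, complex coefficients that do not depend on $t$. The blocks correspond to the splitting of the variables, so $L_0\coloneqq-\Div_xd\nabla_x$ is the tangential part of $\cL$.

Two exponents are attached to such a system. The first is local and goes back to Meyers \cite{Meyers}. It is the supremum $m_+(\cL)$ of those $p$ for which the weak reverse H\"older estimate
\begin{equation}\label{eq:RH}
\bigg(\fint_{\bQ}|\nabla_{t,x}U|^p\bigg)^{1/p}\leq C\bigg(\fint_{2\bQ}|\nabla_{t,x}U|^2\bigg)^{1/2}
\end{equation}
holds uniformly for all cubes $\bQ\subseteq\R^{1+n}$ and all weak solutions in $2\bQ$. The number $m_+(L_0)$ is defined in the same way in $\R^n$.

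The second exponent is global. The first-order approach of Auscher, Axelsson and McIntosh \cite{AAM} turns \eqref{eq:system} into an evolution equation $\partial_tG+DBG=0$, where $D$ is a first-order operator on $\R^n$ and the matrix $B$ is computed from $A$. Auscher and Stahlhut \cite{AS1,AS2} introduced the interval $I(DB)$ of exponents $p$ around $2$ for which $DB$ is bisectorial in $\L^p$ and $B$ satisfies certain $\L^p$-coercivity conditions. Its upper endpoint $p_+(DB)$ limits the range of their a priori estimates for boundary value problems.

Auscher, B\"ohnlein and Egert \cite{ABE} discovered that $p_+(DB)=m_+(\cL)$ if $A$ is pointwise elliptic, and they left two questions open \cite[Sec.~12]{ABE}. The first concerns the weaker condition under which the first-order approach is usually set up for systems: accretivity of $A$ on $\L^2$-fields with curl-free tangential part \cite{AA,AS2}. Then $B$ need not be invertible, and their proof breaks down. We remove accretivity altogether.

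\begin{theorem}\label{thm:systems}
Suppose that $\cL\colon\dot\W^{1,2}(\R^{1+n})\to\dot\W^{-1,2}(\R^{1+n})$ is invertible. Then
\[
p_+(DB)=m_+(\cL)=m_+(L_0).
\]
For $2<p<\infty$, each of the following is equivalent to $p<p_+(DB)$: bisectoriality of $DB$ in $\L^p$, the estimate \eqref{eq:RH} for $\cL$, and the same estimate for $L_0$.
\end{theorem}

Accretivity on curl-free fields implies G\aa rding's inequality in $\R^{1+n}$, which implies our hypothesis. The second equality says that $a$, $b$ and $c$ have no influence on the Meyers exponent. In \cite{ABE} this is obtained only for $b=0$ and $c=0$, by way of \cite[Prop.~15.1]{AE}.

The second question asks for a similar result for the perturbed Hodge--Dirac operators $\Pi_B=\Gamma+B_1\Gamma^*B_2$ of \cite{AKM,FMP}. Here it was not clear which equation in $1+n$ dimensions to consider. We treat $DB$, $BD$ and $\Pi_B$ at once, as \emph{Dirac-type operators}
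\[
T=XDY.
\]
In this factorization, $D$ is any first-order operator of constant rank, and $X$, $Y$ are bounded matrix functions subject to a condition in $\L^2$ only (Definition~\ref{def:T}). We compare two properties.
\begin{itemize}[leftmargin=3.5em]
\item[$\Res p$] The resolvents $(1+\i sT)^{-1}$, $s\in\R$, are uniformly $\L^p$-bounded.
\item[$\Mey p$] There is $C$ such that for all cubes $\bQ\subseteq\R^{1+n}$ of side length $2r$ and all solutions of $\partial_tF+TF=0$ in $2\bQ$,
\begin{equation}\label{eq:M}
\bigg(\fint_{\bQ}|\partial_tF|^p\bigg)^{1/p}\leq\frac Cr\bigg(\fint_{2\bQ}|F|^2\bigg)^{1/2}.
\end{equation}
\end{itemize}
Let $p_+(T)$ and $m_+(\partial_t+T)$ be the suprema of the exponents $p\geq2$ with $\Res p$ and $\Mey p$, respectively. For $T=DB$ this agrees with the earlier meaning of $p_+(DB)$, by Theorem~\ref{thm:DB}.

\begin{theorem}\label{thm:Dirac}
Every Dirac-type operator $T$ satisfies
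\[
p_+(T)=m_+(\partial_t+T)>2.
\]
More precisely, $\Res p\Rightarrow\Mey p\Rightarrow\Res q$ whenever $2<q<p<\infty$.
\end{theorem}

One can take $q=p$ for $T=DB$, and for $T=\Pi_B$ if $B_1$ is invertible in $\L^\infty$. For general $\Pi_B$ one cannot, and neither can one replace $r^{-1}F$ by $\partial_tF$ on the right of \eqref{eq:M}. Counterexamples are given in Section~\ref{sec:examples}.

\subsection{Principal ideas for the proofs}

From \cite{ABE} we take the use of $\tau$-dependent Hodge operators $H_\tau$ and of solutions that oscillate like $\e^{\i\tau t}$. The link between reverse H\"older estimates and Hodge projectors goes back to Shen \cite{Shen}. In place of the operator-valued multiplier theorem used in \cite{ABE}, we rely on three ideas.

The \emph{first idea} is to regard $t$-derivatives as terms of lower order. Solutions are smooth in $t$ and their $t$-derivatives are again solutions. This has been exploited for $n=1$ in \cite[App.~B]{AT} and \cite[Sec.~11]{ABE}, and for estimates on slices in \cite{AAAHK}. We iterate a tangential estimate on each slice and reach every exponent for which the stationary operator $H_0$ is bounded. This is why only $L_0$ matters in Theorem~\ref{thm:systems}.

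The \emph{second idea} is needed because, for general $T$, the resolvents can be bounded far beyond the range of $H_0$. Assuming $\Res p$, we split a local solution into a part in $\L^p$ and a new solution that is small in $\L^2$. We repeat this on shrinking cubes. The errors decay faster than any exponential, and we obtain $\Mey p$ with no loss in $p$.

The \emph{third idea} concerns the converse. Property $\Mey p$ controls $\L^p$-averages of one operator by $\L^2$-averages of a different operator. Shen's theorem does not apply to such estimates, but a sparse domination principle of Lerner \cite{Lerner} does.

\subsection{Structure of the paper and further results}

Sections~\ref{sec:notation}--\ref{sec:tools} are preparatory. The implications in Figure~\ref{fig:map} are proved in Sections~\ref{sec:local}--\ref{sec:up}, and they yield Theorem~\ref{thm:Dirac}. Theorem~\ref{thm:systems} is deduced in Section~\ref{sec:systems} from a result on general operators $DB$ in Section~\ref{sec:DB}.

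\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=4.5em,row sep=3em]
\Res p\arrow[r,Rightarrow,"\text{Prop.~\ref{prop:up}}"]
&\Mey p\arrow[r,Rightarrow,"\text{Prop.~\ref{prop:down}}"]\arrow[d,Rightarrow,shift left=2,"\text{Lem.~\ref{lem:endpoint}, if $T=DB$}"]
&\Res q,\ q<p\\
\text{RH in }\R^n\arrow[r,Rightarrow,"\text{Lem.~\ref{lem:stationary}}"']
&H_0\text{ on }\L^p\arrow[u,Rightarrow,shift left=2,"\text{Prop.~\ref{prop:slices}}"]\arrow[r,Rightarrow,"\text{Prop.~\ref{prop:slices}}"']
&\text{RH in }\R^{1+n}
\end{tikzcd}
\caption{The main implications. RH stands for the reverse H\"older estimate with exponent $p$.}\label{fig:map}
\end{figure}

The $\L^p$-theory of Dirac-type operators was developed in \cite{HMP,HM,AS1,FMP}, and we add to it in two ways. First, it is shown in \cite[Thm.~5.1]{AS1} that, inside the interval of $\L^p$-coercivity, bisectoriality and the kernel/range decomposition hold on the same interval. The description of $I(DB)$ through $H_0$ is a variant of that result. Theorem~\ref{thm:DB} shows in addition that for $p>2$ both coercivity and connectedness to $p=2$ are automatic. Second, Frey, McIntosh and Portal \cite{FMP} obtain a bounded functional calculus for $\Pi_B$ on the interval $(p_H,p^H)$ where a Hodge decomposition holds. Theorem~\ref{thm:HD} identifies $p^H$ as a reverse H\"older exponent and relates it to $p_+(\Pi_B)$.

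\section{Notation}\label{sec:notation}

\begin{itemize}
\item We put $\R^*\coloneqq\R\setminus\{0\}$, and $p'$ is the H\"older conjugate of $p$. Function spaces are over $\R^n$ unless indicated otherwise, and target spaces are omitted.
\item Cubes are open and parallel to the axes. We write $Q$ for cubes in $\R^n$ and $\bQ$ for cubes in $\R^{1+n}$. In particular, $Q_\rho\coloneqq(-\rho,\rho)^n$ and $\bQ_\rho\coloneqq(-\rho,\rho)^{1+n}$.
\item We put $\avg f{p,E}\coloneqq(\fint_E|f|^p)^{1/p}$ and $\cM_pf(x)\coloneqq\sup_{Q\ni x}\avg f{p,Q}$.
\item A family of bounded operators $S$ on $\L^2$ is \emph{$\L^p$-bounded} if $\|Sf\|_p\leq C\|f\|_p$ for all its members and all $f\in\L^p\cap\L^2$.
\item A closed operator $S$ is \emph{bisectorial} if $\i\tau+S$ is invertible for $\tau\in\R^*$, with $\|(\i\tau+S)^{-1}\|\les|\tau|^{-1}$.
\end{itemize}

Two reductions will be used throughout. All hypotheses are invariant, with the same constants, under the substitutions $x\mapsto x_0+rx$ in the coefficients. So it suffices to prove local estimates on one fixed cube. Moreover, suppose that a scale-invariant estimate for solutions, such as \eqref{eq:RH} or \eqref{eq:M}, holds with $\sigma\bQ$ in place of $2\bQ$ for one $\sigma>1$. Covering by smaller cubes gives it for every $\sigma>1$, with a constant that grows at most like a power of $(\sigma-1)^{-1}$ as $\sigma\to1$.

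\section{Operators of constant rank}\label{sec:rank}

\begin{assumption}\label{ass:D}
The operator $D=\sum_{j=1}^nD_j\partial_j\neq0$ has constant coefficients $D_j\in\C^{N\times N}$, and the rank of $\widehat D(\xi)=\i\sum_j\xi_jD_j$ is the same for all $\xi\in\R^n\setminus\{0\}$.
\end{assumption}

We give $D$ its maximal domain in $\L^2$, for which $\Cc$ is a core, and we let $\cH$ be the closure of its range. The Moore--Penrose inverse $\widehat D(\xi)^+$ is smooth for $\xi\neq0$ and homogeneous of degree $-1$. By Mihlin's theorem, the symbols
\[
\widehat D\widehat D^+,\qquad\widehat D^+\widehat D,\qquad\i\xi\otimes\widehat D^+
\]
define operators $\PP$, $\PP'$ and $\cR$ that are bounded on $\L^q$ for $1<q<\infty$. In $\L^2$, the first two are the orthogonal projections onto $\cH$ and $(\ker D)^\perp$. We have
\begin{equation}\label{eq:R}
\nabla\PP'v=\cR Dv,\qquad\sum_jD_j(\cR g)_j=\PP g.
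\end{equation}
In particular, $|g|\les|\cR g|$ almost everywhere if $g\in\cH$.

Locally, membership in $\cH$ is replaced by a differential constraint.

\begin{definition}
An \emph{annihilator} of $D$ is a homogeneous differential operator $\cA$ with constant coefficients, of some order $k\geq1$ and possibly zero, such that $\ker\widehat\cA(\xi)=\ran\widehat D(\xi)$ for all $\xi\neq0$.
\end{definition}

Annihilators always exist, as observed by Rai\c{t}\u{a} \cite{Raita}. For example, take $\widehat\cA=\prod_j(\widehat D\widehat D^*-\lambda_j)$, where the $\lambda_j(\xi)$ are the non-zero eigenvalues of $\widehat D(\xi)\widehat D(\xi)^*$ with multiplicity. This is a homogeneous polynomial, because the elementary symmetric functions of the $\lambda_j$ are, up to sign, coefficients of the characteristic polynomial. We fix any annihilator $\cA$ of $D$.

\begin{lemma}\label{lem:gain}
Let $1<q<\infty$.
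\begin{enumerate}
\item If $v,Dv\in\L^q$, then $\|\PP'v\|_{\W^{1,q}}\les\|v\|_q+\|Dv\|_q$.
\item Let $\Omega$ be open and $\chi\in\Cc(\Omega)$. If $v\in\L^q(\Omega)$ and $\cA v=0$ in $\Omega$, then $\|(1-\PP)(\chi v)\|_{\W^{1,q}}\leq C_\chi\|v\|_{\L^q(\Omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{eq:R}. For (ii), the Leibniz rule gives $\cA(\chi v)=\sum_{|\gamma|<k}\partial^\gamma(c_\gamma v)$ with $c_\gamma\in\Cc(\Omega)$. The symbol of $1-\PP$ is $\widehat\cA^+\widehat\cA$. Let $\theta\in\Cc$ be equal to $1$ near the origin. The Fourier transform of $\partial_j(1-\PP)(\chi v)$ is
\[
\i\xi_j\theta\,\widehat\cA^+\widehat\cA\;\widehat{\chi v}+\sum_{|\gamma|<k}\i\xi_j(1-\theta)(\i\xi)^\gamma\widehat\cA^+\,\widehat{c_\gamma v}.
\]
Since $\widehat\cA^+$ is smooth for $\xi\neq0$ and homogeneous of degree $-k$, all symbols satisfy Mihlin's condition.
\end{proof}

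\begin{lemma}\label{lem:potential}
Let $g\in\cH$. There is $\Psi\in\W^{1,2}_\loc$ with $\nabla\Psi=\cR g$ and $D\Psi=g$. For $2<p<\infty$ and all cubes $Q$,
\[
\avg{\cR g}{p,Q}\les\avg g{p,2Q}+\avg{\cR g}{2,2Q}.
\]
\end{lemma}

\begin{proof}
The field $\cR g\in\L^2$ is curl-free, hence a gradient $\nabla\Psi$, and $D\Psi=g$ by \eqref{eq:R}. Let $\cA'$ be an annihilator of $D^*$. Then $\cA'\Psi$ is a combination of derivatives of $\nabla\Psi$, with Fourier transform $\widehat{\cA'}\widehat D^+\widehat g$. This vanishes because $\widehat D^+$ and $\widehat D^*$ have the same range.

Let $Q=Q_1$ and normalize $\Psi$ to have mean zero on $Q_2$. Lemma~\ref{lem:gain}~(i) for $D$ and Lemma~\ref{lem:gain}~(ii) for $D^*$ control $\PP'(\chi\Psi)$ and $(1-\PP')(\chi\Psi)$. Hence
\[
\|\Psi\|_{\W^{1,q}(Q_\rho)}\les\|g\|_{\L^q(Q_{\rho'})}+\|\Psi\|_{\L^q(Q_{\rho'})}\qquad(2\leq q\leq p,\ \rho<\rho'\leq2).
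\]
We start from Poincar\'e's inequality for $q=2$ and alternate this estimate with Sobolev embeddings. After finitely many steps we reach $q=p$.
\end{proof}

\section{Dirac-type operators and their Hodge operators}\label{sec:Dirac}

We impose the following condition on a matrix function $B\in\L^\infty(\R^n;\C^{N\times N})$.

\begin{assumption}[Ellipticity]\label{ass:B}
For all $\tau\in\R^*$ and $f\in\L^2$, the equation
\begin{equation}\label{eq:H}
\i\tau g+DBg=Df
\end{equation}
has exactly one distributional solution $g\eqqcolon H_\tau f$ in $\L^2$, and the operators $H_\tau$ are uniformly bounded on $\L^2$.
\end{assumption}

The substitutions $u=(\i\tau)^{-1}(f-Bg)$ and $g=Du$ identify the solutions of \eqref{eq:H} with the solutions $u\in\dom(D)$ of $(\i\tau+BD)u=f$. Thus
\begin{equation}\label{eq:HBD}
H_\tau=D(\i\tau+BD)^{-1},
\end{equation}
and $H_\tau$ maps into $\cH$. The assumption says exactly that $BD$ is bisectorial in $\L^2$ and that $B$ is bounded from below on $\cH$. It is well known to hold in the accretive case \cite{AKM}, and we recall why.

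\begin{lemma}\label{lem:accretive}
Assumption~\ref{ass:B} holds if $D=D^*$ and $\re\langle Bg,g\rangle\geq\lambda\|g\|_2^2$ for some $\lambda>0$ and all $g\in\cH$.
\end{lemma}

\begin{proof}
If $(\i\tau+BD)u=f$, then $\lambda\|Du\|_2^2\leq\re\langle f,Du\rangle$, because $\langle u,Du\rangle$ is real. Hence $|\tau|\|u\|_2+\|Du\|_2\les\|f\|_2$, and $\i\tau+BD$ is injective with closed range. If $g$ is orthogonal to this range, then $DB^*g=\i\tau g$. So $g\in\cH$, and $\i\tau\langle Bg,g\rangle=\langle DB^*g,B^*g\rangle$ is real. This forces $g=0$.
\end{proof}

\begin{definition}\label{def:T}
Let $X\in\L^\infty(\R^n;\C^{M\times N})$ and $Y\in\L^\infty(\R^n;\C^{N\times M})$, and suppose that $D$ and $B\coloneqq YX$ satisfy Assumptions~\ref{ass:D} and~\ref{ass:B}. We call
\[
T\coloneqq XDY,\qquad\dom(T)\coloneqq\{f\in\L^2:DYf\in\L^2\},
\]
a \emph{Dirac-type operator}.
\end{definition}

The choices $(X,Y)=(1,B)$ and $(X,Y)=(B,1)$ give $DB$ and $BD$. Hodge--Dirac operators are put in this form in Section~\ref{sec:HD}. From now on, $T=XDY$ is a Dirac-type operator.

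\begin{lemma}\label{lem:L2}\leavevmode
\begin{enumerate}
\item For $f\in\L^2$ there is exactly one $g\eqqcolon H_0f$ in $\cH$ with $DBg=Df$. The operator $H_0$ is the weak limit of $H_\tau$ as $\tau\to0$. It satisfies $H_0=H_0\PP'$, and $H_0Bg=g$ for $g\in\cH$.
\item The operator $T$ is bisectorial in $\L^2$, and for $\tau\in\R^*$,
\begin{equation}\label{eq:resolvent}
\i\tau(\i\tau+T)^{-1}=1-XH_\tau Y,\qquad DY(\i\tau+T)^{-1}=H_\tau Y.
\end{equation}
\item The pair $(D^*,B^*)$ satisfies our assumptions, with Hodge operators $(H_{-\tau})^*$ for $\tau\in\R$. Moreover, $T^*=Y^*D^*X^*$ is a Dirac-type operator.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every weak accumulation point of $H_\tau f$ as $\tau\to0$ is a solution in $\cH$. For uniqueness, let $u\in\dom(D)$. Then $Du=H_\tau(\i\tau u+\PP'BDu)$ by \eqref{eq:H}. Letting $\tau\to0$ and using density, we obtain $\|g\|_2\les\|\PP'Bg\|_2$ for all $g\in\cH$. The remaining claims follow from uniqueness.

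(ii) If $(\i\tau+T)v=f$, then $(\i\tau+BD)Yv=Yf$. By \eqref{eq:HBD}, $DYv=H_\tau Yf$, and so $\i\tau v=f-XH_\tau Yf$. Conversely, define $v$ by the last formula. Then $Yv=(\i\tau+BD)^{-1}Yf$, so $v\in\dom(T)$ and $(\i\tau+T)v=f$.

(iii) Let $\tau\neq0$. A function $g\in\L^2$ solves $-\i\tau g+D^*B^*g=D^*f$ if and only if $\langle(\i\tau+BD)u,g\rangle=\langle Du,f\rangle$ for all $u\in\dom(D)$. By \eqref{eq:HBD}, this means $g=H_\tau^*f$. The case $\tau=0$ follows from (i), and the formula for $T^*$ from \eqref{eq:resolvent}.
\end{proof}

\begin{definition}
We denote by $\cJ$ the set of all $p\in(1,\infty)$ for which $H_0$ is $\L^p$-bounded. By interpolation, it is an interval containing $2$.
\end{definition}

\section{Tools from real analysis}\label{sec:tools}

We use Gehring's lemma \cite{Gehring} in its local form \cite[Ch.~V, Prop.~1.1]{Giaquinta}.

\begin{lemma}\label{lem:Gehring}
Let $1\leq q<p<\infty$, let $\Omega\subseteq\R^n$ be open and $u\in\L^p_\loc(\Omega)$. Suppose that $\avg u{p,Q}\leq C\avg u{q,2Q}$ whenever $2Q\Subset\Omega$. Then $\avg u{p+\varepsilon,Q}\leq C'\avg u{q,2Q}$ for the same cubes, where $\varepsilon>0$ and $C'$ depend only on $n,p,q,C$.
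\end{lemma}

In the next lemma it matters that $S'$ may differ from $S$.

\begin{lemma}\label{lem:Lerner}
Let $2<p<\infty$, and let $S$, $S'$ be bounded linear operators between $\L^2$-spaces of vector-valued functions. Suppose that
\[
\avg{Sf}{p,Q}\leq C\avg{S'f}{2,2Q}
\]
for all cubes $Q$ and all $f\in\L^2$ that vanish on $3Q$. Then $S$ is $\L^q$-bounded for $2<q<p$. The bound depends only on $C$, $p$, $q$, the dimensions and the $\L^2$-bounds of $S$ and $S'$.
\end{lemma}

\begin{proof}
By passing to matrix entries we may assume that $S$ acts on scalar functions. Put
\[
S^\sharp f(x)\coloneqq\sup_{Q\ni x}\avg{S(\1_{\R^n\setminus3Q}f)}{p,Q}.
\]
Writing $S'(\1_{\R^n\setminus3Q}f)=S'f-S'(\1_{3Q}f)$, we find $S^\sharp f\les\cM_2(S'f)+\cM_2f$. So $S$ and $S^\sharp$ are of weak type $(2,2)$. Under these two conditions, \cite[Cor.~3.2]{Lerner} provides, for bounded $f,h$ with compact support, a family $\mathcal S$ of cubes such that
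\[
|\langle Sf,h\rangle|\les\sum_{Q\in\mathcal S}\avg f{2,Q}\avg h{p',Q}|Q|.
\]
The constant is controlled by the two weak type bounds, and the cubes contain pairwise disjoint sets $E_Q$ with $|E_Q|\geq|Q|/(2\cdot3^n)$. Hence the sum is bounded by a multiple of $\int\cM_2f\,\cM_{p'}h\les\|f\|_q\|h\|_{q'}$.
\end{proof}

\section{Local solutions and the stationary Hodge operator}\label{sec:local}

\begin{definition}
Let $O\subseteq\R^{1+n}$ be open.
\begin{enumerate}
\item A \emph{solution} of $\partial_tF+TF=0$ in $O$ is a function $F\in\L^2_\loc(O)$ such that $DYF\in\L^2_\loc(O)$ and $\partial_tF=-XDYF$.
\item A function $G\in\L^2_\loc(O)$ solves the \emph{Cauchy--Riemann system} if, in the sense of distributions,
\begin{equation}\label{eq:CR}
\partial_tG+DBG=0,\qquad\cA G=0.
\end{equation}
A solution of \eqref{eq:CR} that does not depend on $t$ is called \emph{stationary}. We regard it as a function on a subset of $\R^n$.
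\end{enumerate}
\end{definition}

If $F$ is as in (i), then $G=DYF$ solves \eqref{eq:CR}, and $\partial_tF=-XG$. Also, $H_0f$ is a stationary solution on every open set on which $f$ vanishes.

\begin{lemma}\label{lem:Cacc}
If $F$ is a solution of $\partial_tF+TF=0$ in $\bQ_2$, then so is $\partial_tF$. For $k\geq0$ and $\rho<2$,
\begin{equation}\label{eq:Cacc}
\sup_{|t|<\rho}\Big(\|\partial_t^kF(t)\|_{\L^2(Q_\rho)}+\|DY\partial_t^kF(t)\|_{\L^2(Q_\rho)}\Big)\leq C_{k,\rho}\|F\|_{\L^2(\bQ_2)}.
\end{equation}
Every solution of \eqref{eq:CR} is a solution of $\partial_tG+TG=0$ for $T=DB$.
\end{lemma}

\begin{proof}
For $\chi\in\Cc(\bQ_2)$ we have
\begin{equation}\label{eq:commutator}
h\coloneqq(\partial_t+T)(\chi F)=(\partial_t\chi)F+\sum_j(\partial_j\chi)XD_jYF.
\end{equation}
By \eqref{eq:resolvent}, the Fourier transform of $DY(\chi F)$ in $t$ is $H_\tau Y\widehat h(\tau)$. Plancherel's theorem and the equation give
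\[
\|\chi\,\partial_tF\|_{\L^2(\bQ_2)}+\|\chi\,DYF\|_{\L^2(\bQ_2)}\les\||\nabla_{t,x}\chi|F\|_{\L^2(\bQ_2)}.
\]
Mollifications of $\partial_tF$ in $t$ are solutions. Applying the estimate to them shows that $DY\partial_tF\in\L^2_\loc$, so $\partial_tF$ is a solution. Iteration and the Sobolev embedding in $t$ yield \eqref{eq:Cacc}. If $G$ solves \eqref{eq:CR}, then its mollifications in $t$ are solutions for $T=DB$, and the same argument gives $DBG\in\L^2_\loc$.
\end{proof}

The following estimate involves the tangential variables only.

\begin{lemma}\label{lem:tangential}
Let $p\in\cJ$ and $1<q\leq p$ with $\frac1q-\frac1p\leq\frac1n$. Let $\Omega\subseteq\R^n$ be open and $\chi\in\Cc(\Omega)$. If $g\in\L^2_\loc(\Omega)$ satisfies $\cA g=0$ and $g,DBg\in\L^q(\Omega)$, then
\[
\|\chi g\|_p\leq C_\chi\big(\|g\|_{\L^q(\Omega)}+\|DBg\|_{\L^q(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $v\coloneqq\chi g$. By Lemma~\ref{lem:L2}~(i) we have $\PP v=H_0B\PP v$, and therefore
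\[
v=H_0\PP'Bv+(1-H_0B)(1-\PP)v.
\]
Lemma~\ref{lem:gain} bounds $\PP'Bv$ and $(1-\PP)v$ in $\W^{1,q}$ by the right-hand side of the claim. It remains to use $\W^{1,q}\subseteq\L^p$ and $p\in\cJ$.
\end{proof}

\begin{proposition}\label{prop:slices}
Let $p\in\cJ$ with $p>2$. Then $T$ has property $\Mey p$. Moreover, for all cubes $\bQ=I\times Q$ and all solutions of \eqref{eq:CR} in $2\bQ$,
\begin{equation}\label{eq:slices}
\sup_{t\in I}\avg{G(t)}{p,Q}\les\avg G{2,2\bQ}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bQ=\bQ_1$. Choose $2=q_0<\dots<q_l=p$ with $1/q_j-1/q_{j+1}\leq1/n$. These exponents belong to $\cJ$. We claim that
\[
\sup_{|t|<1}\|\partial_t^kG(t)\|_{\L^{q_j}(Q_\rho)}\leq C_{j,k,\rho}\|G\|_{\L^2(\bQ_2)}\qquad(k\geq0,\ \rho<2).
\]
For $j=0$ this is Lemma~\ref{lem:Cacc}. For fixed $t$, the function $g=\partial_t^kG(t)$ satisfies $\cA g=0$ and $DBg=-\partial_t^{k+1}G(t)$. So Lemma~\ref{lem:tangential} leads from $j$ to $j+1$. The case $j=l$, $k=0$ is \eqref{eq:slices}.

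If $F$ is a solution in $\bQ_4$, we apply this to $G=DYF$ and obtain
\[
\avg{\partial_tF}{p,\bQ_1}\les\avg{DYF}{2,\bQ_2}\les\avg F{2,\bQ_4}.
\]
This gives $\Mey p$.
\end{proof}

\begin{lemma}\label{lem:stationary}
Let $1<q\leq2\leq p<\infty$ with $q<p$. Suppose that $\avg g{p,Q}\les\avg g{q,2Q}$ for all cubes $Q$ and all stationary solutions $g$ in $2Q$. Then $\cJ$ contains an exponent larger than $p$.
\end{lemma}

\begin{proof}
If $f$ vanishes on $3Q$, then $\avg{H_0f}{p+\varepsilon,Q}\les\avg{H_0f}{2,2Q}$ by Lemma~\ref{lem:Gehring}. Apply Lemma~\ref{lem:Lerner}.
\end{proof}

\begin{corollary}\label{cor:open}
The interval $\cJ$ is open.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:stationary} applies to $p=2$ by Lemma~\ref{lem:tangential}, and to every larger $p\in\cJ$ by Proposition~\ref{prop:slices}. Hence $\cJ$ has no largest element. By Lemma~\ref{lem:L2}~(iii) and duality, it has no smallest element.
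\end{proof}

\section{From $1+n$ to $n$ dimensions: resolvent bounds}\label{sec:down}

We test $\Mey p$ with solutions whose $t$-derivative is a multiple of $\e^{\i\tau t}Xg$.

\begin{lemma}\label{lem:test}
Assume $\Mey p$ for some $p\in(2,\infty)$. Let $\tau\in\R$, and let $g\in\cH$ satisfy $\i\tau g+DBg=0$ in $2Q$. Then, uniformly in $\tau$ and $Q$,
\[
\avg{Xg}{p,Q}\les\avg{\cR g}{2,2Q}.
\]
\end{lemma}

\begin{proof}
Rescaling changes only the value of $\tau$, so let $Q=Q_1$. If $|\tau|\geq1$, then $F=\e^{\i\tau t}Xg$ is a solution in $\bQ_2$ with $|\partial_tF|\geq|Xg|$ and $|F|\les|\cR g|$. The claim follows.

Let $|\tau|<1$. Take $\Psi$ from Lemma~\ref{lem:potential} with mean zero on $Q_2$, and put
\[
v\coloneqq XH_0(\1_{Q_2}\Psi),\qquad F(t)\coloneqq\Big(\int_0^t\e^{\i\tau s}\,\d s\Big)Xg-v.
\]
In $Q_2$ we have $DYv=D\Psi=g$. Hence, in $\bQ_2$,
\[
DYF=-(\e^{\i\tau t}-1)g-g=-\e^{\i\tau t}g,\qquad\partial_tF=\e^{\i\tau t}Xg.
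\]
So $F$ is a solution. By Poincar\'e's inequality, $\|v\|_2\les\|\cR g\|_{\L^2(Q_2)}$. Thus $\avg F{2,\bQ_2}\les\avg{\cR g}{2,Q_2}$, and $\Mey p$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:down}
Let $2<q<p<\infty$ and assume $\Mey p$. Then $(XH_\tau)_{\tau\in\R}$ is $\L^q$-bounded. In particular, $\Res q$ holds.
\end{proposition}

\begin{proof}
If $f$ vanishes on $3Q$, then Lemma~\ref{lem:test} applies to $g=H_\tau f$. Use Lemma~\ref{lem:Lerner} with $S=XH_\tau$ and $S'=\cR H_\tau$, and then \eqref{eq:resolvent}.
\end{proof}

The loss in the exponent can be avoided when $X$ does not degenerate.

\begin{lemma}\label{lem:endpoint}
Assume $\Mey p$ for some $p\in(2,\infty)$. Let $S\colon\L^2\to\cH$ be bounded and linear. Suppose that $|Sf|\les|XSf|$ almost everywhere, and that $DBSf=0$ on every open set on which $f$ vanishes. Then $S$ is $\L^p$-bounded.
\end{lemma}

\begin{proof}
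Let $f$ vanish on $3Q$ and put $g\coloneqq Sf$. For cubes $Q'$ with $4Q'\subseteq3Q$, Lemmas~\ref{lem:potential} and~\ref{lem:test} give
\[
\avg{\cR g}{p,Q'}\les\avg{Xg}{p,2Q'}+\avg{\cR g}{2,2Q'}\les\avg{\cR g}{2,4Q'}.
\]
Now the same function appears on both sides. By covering and Lemma~\ref{lem:Gehring},
\[
\avg g{p+\varepsilon,Q}\les\avg{\cR g}{p+\varepsilon,Q}\les\avg{\cR g}{2,2Q}.
\]
Lemma~\ref{lem:Lerner} with $S'=\cR S$ and the exponent $p+\varepsilon$ completes the proof.
\end{proof}

\section{From $n$ to $1+n$ dimensions: the Meyers estimate}\label{sec:up}

\begin{proposition}\label{prop:up}
For $2<p<\infty$, property $\Res p$ implies $\Mey p$.
\end{proposition}

We assume $\Res p$ until the proposition is proved. By Corollary~\ref{cor:open} we can fix $p_0\in\cJ\cap(2,p)$ with $\frac12-\frac1{p_0}\leq\frac1n$. Then $\Mey{p_0}$ holds by Proposition~\ref{prop:slices}. We write $\overline F\coloneqq\fint_{-1}^1F(t)\,\d t$.

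\subsection{A solution operator}

Let $\Sigma\coloneqq(-\pi,\pi)\times\R^n$. To avoid the frequency zero, we expand $h\in\L^2(\Sigma)$ as $h=\sum_\tau\e^{\i\tau t}h_\tau$ with $\tau\in\frac12+\Z$. We define
\[
Kh\coloneqq\sum_{\tau\in\frac12+\Z}\e^{\i\tau t}(\i\tau+T)^{-1}h_\tau.
\]

\begin{lemma}\label{lem:K}
The operator $K$ is bounded for the norms of $\L^2(\Sigma)$ and of $\L^p(\Sigma)$, and $Kh$ is a solution on every open set on which $h$ vanishes. If $F$ has compact support in $\Sigma$ and $F,\partial_tF,DYF\in\L^2(\Sigma)$, then $F=K(\partial_t+T)F$.
\end{lemma}

\begin{proof}
By \eqref{eq:resolvent} and Parseval's identity, $K$, $\partial_tK$ and $DYK$ are bounded on $\L^2(\Sigma)$, and $(\partial_t+T)Kh=h$. The formula for $F$ follows by comparing Fourier coefficients. Finally, $\sum_\tau|h_\tau|^p\leq(\sum_\tau|h_\tau|^2)^{p/2}\leq\fint_{-\pi}^\pi|h|^p\,\d t$ almost everywhere on $\R^n$. So $\Res p$ and H\"older's inequality give, for all $t$,
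\[
\|Kh(t)\|_p\les\sum_\tau|\tau|^{-1}\|h_\tau\|_p\les\|h\|_{\L^p(\Sigma)}.\qedhere
\]
\end{proof}

\subsection{Splitting of solutions}

\begin{lemma}\label{lem:split}
There are $C,\nu>0$ with the following property. Let $1\leq\rho<\rho+3\eta\leq2$ and $0<\delta<1$. Let $F$ be a solution in $\bQ_{\rho+3\eta}$ with $\|F\|_{\L^2(\bQ_{\rho+3\eta})}\leq1$. Then there are a function $F'$ and a solution $F''$ in $\bQ_\rho$ such that $F-F'-F''$ is independent of $t$ in $\bQ_\rho$, and
\[
\|F'\|_{\L^p(\bQ_\rho)}\leq C(\delta\eta)^{-\nu},\qquad\|F''\|_{\L^2(\bQ_\rho)}\leq\delta.
\]
\end{lemma}

\begin{proof}
The value of $\nu$ may increase from line to line.

\emph{Step 1: Normalization.} The solution $F$ need not lie in $\L^{p_0}$, because $T$ may have a large kernel. We correct this by adding a function of $x$. By $\Mey{p_0}$, Lemma~\ref{lem:Cacc} and covering,
\begin{equation}\label{eq:split1}
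\|\partial_tF\|_{\L^{p_0}(\bQ_{\rho+2\eta})}+\|DYF\|_{\L^2(\bQ_{\rho+2\eta})}\les\eta^{-\nu}.
\end{equation}
Let $\varphi\in\Cc(Q_{\rho+2\eta})$ satisfy $0\leq\varphi\leq1$, $\varphi=1$ on $Q_{\rho+\eta}$ and $|\nabla\varphi|\les\eta^{-1}$. Put
\[
f\coloneqq\varphi\overline F,\qquad f^\circ\coloneqq XH_0Yf=XH_0\PP'Yf.
\]
Since $p_0\in\cJ$ and $\W^{1,2}\subseteq\L^{p_0}$, Lemma~\ref{lem:gain}~(i) and \eqref{eq:split1} yield
\[
\|f^\circ\|_{p_0}\les\|Yf\|_2+\|DYf\|_2\les\eta^{-\nu}.
\]
By the definition of $H_0$ we have $DYf^\circ=DYf$. So $\widetilde F\coloneqq F-f+f^\circ$ is a solution. On $\bQ_{\rho+\eta}$ we have $F-f=F-\overline F$, which is controlled by $\partial_tF$. Altogether, $\|\widetilde F\|_{\L^{p_0}(\bQ_{\rho+\eta})}\les\eta^{-\nu}$.

\emph{Step 2: Truncation of the source.} Let $\chi\in\Cc(\bQ_{\rho+\eta})$ satisfy $\chi=1$ on $\bQ_\rho$ and $|\nabla_{t,x}\chi|\les\eta^{-1}$. By \eqref{eq:commutator}, the function $h\coloneqq(\partial_t+T)(\chi\widetilde F)$ vanishes on $\bQ_\rho$, and $\|h\|_{\L^{p_0}(\Sigma)}\leq\Lambda\coloneqq C\eta^{-\nu}$. For $\ell>0$ let $h'\coloneqq\1_{\{|h|\leq\ell\}}h$ and $h''\coloneqq h-h'$. Then
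\[
\|h'\|_{\L^p(\Sigma)}^p\leq\ell^{p-p_0}\Lambda^{p_0},\qquad\|h''\|_{\L^2(\Sigma)}^2\leq\ell^{2-p_0}\Lambda^{p_0}.
\]
Choose $\ell$ such that $\|K\|_{\L^2\to\L^2}^2\,\ell^{2-p_0}\Lambda^{p_0}=\delta^2$. Then $\ell\les(\delta\eta)^{-\nu}$. By Lemma~\ref{lem:K}, the functions $F'\coloneqq Kh'$ and $F''\coloneqq Kh''$ satisfy $F'+F''=\widetilde F$ on $\bQ_\rho$ and have the required properties.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Let $F_0=F$ be a solution with $\|F\|_{\L^2(\bQ_2)}=1$, and put $\rho_j\coloneqq1+2^{-j}$. Given a solution $F_{j-1}$ in $\bQ_{\rho_{j-1}}$, we apply Lemma~\ref{lem:split} to a multiple of it, with $\rho=\rho_j$ and $3\eta=\delta=2^{-j}$. Inductively, we obtain functions $F_j'$ and solutions $F_j$ such that $F_{j-1}-F_j'-F_j$ is independent of $t$ in $\bQ_{\rho_j}$, and
\[
\|F_j\|_{\L^2(\bQ_{\rho_j})}\leq2^{-j(j+1)/2},\qquad\|F_j'\|_{\L^p(\bQ_{\rho_j})}\les4^{j\nu}2^{-j(j-1)/2}.
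\]
Therefore $F-\overline F=\sum_{j\geq1}(F_j'-\overline{F_j'})$ on $\bQ_1$, and the series converges in $\L^p(\bQ_1)$. We have shown that all solutions in $\bQ_2$ satisfy
\begin{equation}\label{eq:osc}
\|F-\overline F\|_{\L^p(\bQ_1)}\les\|F\|_{\L^2(\bQ_2)}.
\end{equation}

Now let $F$ be a solution in $\bQ_4$ and $V\coloneqq\partial_tF$. The function $F-\overline F-t\overline V$ has mean zero in $t\in(-1,1)$, and its $t$-derivative is $V-\overline V$. By Poincar\'e's inequality in $t$,
\[
\|\overline V\|_{\L^p(\bQ_1)}\les\|t\overline V\|_{\L^p(\bQ_1)}\les\|F-\overline F\|_{\L^p(\bQ_1)}+\|V-\overline V\|_{\L^p(\bQ_1)}.
\]
We apply \eqref{eq:osc} to the solutions $F$ and $V$ and use Lemma~\ref{lem:Cacc}. This gives $\|V\|_{\L^p(\bQ_1)}\les\|F\|_{\L^2(\bQ_4)}$, and $\Mey p$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dirac}]
The two implications are Propositions~\ref{prop:up} and~\ref{prop:down}. Corollary~\ref{cor:open} and Proposition~\ref{prop:slices} give $m_+(\partial_t+T)>2$.
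\end{proof}

\begin{remark}
The theorem also applies to $T^*$. Hence the exponents $p\in(1,\infty)$ with $\Res p$ form an interval with endpoints $m_+(\partial_t+T^*)'$ and $m_+(\partial_t+T)$.
\end{remark}

\section{The operator $DB$}\label{sec:DB}

Let $D$ and $B$ satisfy Assumptions~\ref{ass:D} and~\ref{ass:B}. In $\L^p$, the operators $DB$ and $BD$ have the domains $\{f\in\L^p:DBf\in\L^p\}$ and $\{f\in\L^p:Df\in\L^p\}$.

\begin{definition}
Let $I(DB)$ be the set of all $p\in(1,\infty)$ for which $DB$ and $BD$ are bisectorial in $\L^p$ and
\begin{equation}\label{eq:coercive}
\|Du\|_p\les\|BDu\|_p,\qquad\|D^*u\|_{p'}\les\|B^*D^*u\|_{p'}\qquad(u\in\Cc).
\end{equation}
\end{definition}

The interval of Auscher and Stahlhut \cite[Sec.~5--6]{AS1} is the connected component of $2$ in this set. We shall see that the set is connected.

\begin{lemma}\label{lem:realization}
Let $2<p<\infty$. Then $DB$ is bisectorial in $\L^p$ if and only if it has property $\Res p$.
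\end{lemma}

\begin{proof}
Let $\tau\neq0$, and let $g\in\L^2+\L^p$ solve $\i\tau g+DBg=0$. With $\omega\coloneqq\exp(-\varepsilon\sqrt{1+|x|^2})$ we have $\omega g\in\L^2$ and $(\i\tau+DB)(\omega g)=\sum_j(\partial_j\omega)D_jBg$. Hence $|\tau|\|\omega g\|_2\les\varepsilon\|\omega g\|_2$, and a small $\varepsilon$ gives $g=0$.

So $\i\tau+DB$ is injective in $\L^p$, and any inverse in $\L^p$ agrees with the inverse in $\L^2$ on $\L^p\cap\L^2$. Thus bisectoriality implies $\Res p$. Conversely, under $\Res p$ the extensions of the $\L^2$-resolvents to $\L^p$ are right inverses, because $DB$ is closed in $\L^p$.
\end{proof}

\begin{theorem}\label{thm:DB}
We have $I(DB)=\cJ$. For $2<p<\infty$ the following are equivalent.
\begin{enumerate}
\item $p\in I(DB)$.
\item $DB$ is bisectorial in $\L^p$.
\item $DB$ has property $\Res p$.
\item $DB$ has property $\Mey p$.
\item $H_0$ is $\L^p$-bounded.
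\item $\avg G{p,\bQ}\les\avg G{2,2\bQ}$ for all cubes $\bQ$ and all solutions of \eqref{eq:CR} in $2\bQ$.
\item $\avg g{p,Q}\les\avg g{2,2Q}$ for all cubes $Q$ and all stationary solutions in $2Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:realization} gives (ii)$\Leftrightarrow$(iii), and Proposition~\ref{prop:up} gives (iii)$\Rightarrow$(iv). Since $X=1$, Lemma~\ref{lem:endpoint} with $S=H_0$ gives (iv)$\Rightarrow$(v). If (v) holds, then $\cJ$ contains an exponent larger than $p$. By Propositions~\ref{prop:slices} and~\ref{prop:down}, the family $(H_\tau)_{\tau\in\R}$ is then $\L^p$-bounded and (iii) holds. Next, (v)$\Rightarrow$(vi) follows from \eqref{eq:slices}, (vi)$\Rightarrow$(vii) is trivial, and (vii)$\Rightarrow$(v) is Lemma~\ref{lem:stationary}.

It remains to prove $I(DB)=\cJ$. Under \eqref{eq:coercive}, the operators $BD$ in $\L^p$ and $B^*D^*$ in $\L^{p'}$ are closed, and their adjoints are $D^*B^*$ in $\L^{p'}$ and $DB$ in $\L^p$. So passing from $(D,B)$ to $(D^*,B^*)$ replaces both sets by the sets of conjugate exponents. We may therefore restrict ourselves to $p\geq2$.

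If $p\in I(DB)$, then $p\in\cJ$ by (ii)$\Rightarrow$(v). Conversely, let $p\in\cJ$. The identities $Du=H_0BDu$ and $D^*u=H_0^*B^*D^*u$ give \eqref{eq:coercive}. We have seen that $DB$ is bisectorial in $\L^p$ and that $(H_\tau)$ is $\L^p$-bounded. By \eqref{eq:HBD} and density, the equation $(\i\tau+BD)u=f$ has for every $f\in\L^p$ a solution with $|\tau|\|u\|_p+\|Du\|_p\les\|f\|_p$. If $f=0$, then $Du$ lies in the kernel of $\i\tau+DB$, so $Du=0$ and $u=0$. Hence $BD$ is bisectorial in $\L^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:systems}}\label{sec:systems}

Here $\dot\W^{1,2}$ is the space of functions with gradient in $\L^2$ modulo constants, and $\dot\W^{-1,2}$ is its anti-dual. We split vectors as $f=[f_\perp,f_\parallel]^\top\in\C^m\times\C^{mn}$. Following \cite{AAM,AA}, we put
\[
D\coloneqq\begin{bmatrix}0&\Div_x\\-\nabla_x&0\end{bmatrix},\quad
\overline A\coloneqq\begin{bmatrix}a&b\\0&1\end{bmatrix},\quad
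\underline A\coloneqq\begin{bmatrix}1&0\\c&d\end{bmatrix},\quad
B\coloneqq\underline A\,\overline A^{-1}.
\]
The operator $D$ has constant rank, and $\cA g\coloneqq\curl_xg_\parallel$ is an annihilator. The space $\cH$ consists of those $g\in\L^2$ for which $g_\parallel$ is a gradient.

\begin{lemma}\label{lem:second}
If $\cL$ is invertible, then $a^{-1}\in\L^\infty$, so that $B$ is well defined, and Assumption~\ref{ass:B} holds.
\end{lemma}

\begin{proof}
As in \cite{ABE}, let $S_\tau\coloneqq[\i\tau,\nabla_x]^\top$ and $L_\tau\coloneqq S_\tau^*AS_\tau$ for $\tau\in\R^*$. The operators $\Lambda_\tau\coloneqq(\tau^2-\Delta_x)^{-1/2}S_\tau^*$ are contractions on $\L^2$ and are strongly continuous in $\tau$. Let $\lambda\coloneqq\|\cL^{-1}\|^{-1}$. We apply $\lambda\|\nabla_{t,x}U\|_2\leq\|\cL U\|_{\dot\W^{-1,2}}$ to $U(t,x)=\varphi(t)u(x)$, where $\varphi$ is a Schwartz function and $u\in\W^{1,2}$. By Plancherel's theorem,
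\[
\lambda^2\int_\R|\widehat\varphi(\sigma)|^2\|S_\sigma u\|_2^2\,\d\sigma\leq\int_\R|\widehat\varphi(\sigma)|^2\|\Lambda_\sigma AS_\sigma u\|_2^2\,\d\sigma.
\]
Letting $\widehat\varphi$ concentrate at $\tau$, we obtain
\begin{equation}\label{eq:lower}
\lambda\|S_\tau u\|_2\leq\|\Lambda_\tau AS_\tau u\|_2.
\end{equation}
The same holds for $A^*$. So $L_\tau\colon\W^{1,2}\to\W^{-1,2}$ and its adjoint are bounded from below. Thus $L_\tau$ is invertible, and $\|S_\tau L_\tau^{-1}S_\tau^*h\|_2\leq\lambda^{-1}\|h\|_2$.

As $\tau\to\infty$, we have $\tau^{-1}S_\tau u\to[\i u,0]^\top$ and $\Lambda_\tau h\to-\i h_\perp$ in $\L^2$. Hence \eqref{eq:lower} gives $\lambda\|u\|_2\leq\|au\|_2$, which means that $|a^{-1}|\leq\lambda^{-1}$ almost everywhere.

With $g=\overline AV$, equation \eqref{eq:H} reads
\begin{equation}\label{eq:components}
\i\tau(AV)_\perp+\Div_x\big((AV)_\parallel-f_\parallel\big)=0,\qquad\i\tau V_\parallel=\nabla_x(V_\perp-f_\perp).
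\end{equation}
The second equation says that $V=S_\tau u+[f_\perp,0]^\top$ for some $u\in\W^{1,2}$. The first then becomes $L_\tau u=S_\tau^*[-af_\perp,f_\parallel-cf_\perp]^\top$. This has exactly one solution, and $\|S_\tau u\|_2\les\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
By Lemma~\ref{lem:second}, Theorem~\ref{thm:DB} applies. Let $2<p<\infty$. Since $I(DB)=\cJ$ is an open interval, both $p<p_+(DB)$ and bisectoriality of $DB$ in $\L^p$ are equivalent to $p\in\cJ$.

Suppose that $p\in\cJ$, and let $\cL U=0$ in $2\bQ$. For $G\coloneqq\overline A\nabla_{t,x}U$ we have
\[
\partial_tG+DBG=[-\cL U,0]^\top=0,\qquad\curl_xG_\parallel=0.
\]
As $|G|\simeq|\nabla_{t,x}U|$, estimate \eqref{eq:RH} follows from \eqref{eq:slices}. Applied to $t$-independent solutions, \eqref{eq:RH} gives the estimate for $L_0$.

Finally, assume the estimate for $L_0$. For $h\in\L^2$ put $P_0h\coloneqq(H_0[0,h]^\top)_\parallel$. Equation \eqref{eq:components} with $\tau=0$ forces $V_\perp=f_\perp$. It shows that $P_0h$ is the unique gradient field in $\L^2$ with $\Div_x(dP_0h-h)=0$, and that
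\begin{equation}\label{eq:H0}
H_0f=\overline A\begin{bmatrix}f_\perp\\P_0(f_\parallel-cf_\perp)\end{bmatrix}.
\end{equation}
If $h$ vanishes on $3Q$, then $P_0h$ is the gradient of a solution of $L_0u=0$ in $3Q$. By Lemmas~\ref{lem:Gehring} and~\ref{lem:Lerner}, $P_0$ is $\L^p$-bounded. So $p\in\cJ$ by \eqref{eq:H0}.
\end{proof}

\begin{remark}
By \eqref{eq:H0}, $I(DB)$ is the set of exponents for which $P_0=-\nabla_xL_0^{-1}\Div_x$ is bounded. Duality therefore identifies the whole interval:
\[
I(DB)=\big(m_+(\cL^*)',m_+(\cL)\big)=\big(m_+(L_0^*)',m_+(L_0)\big).
\]
It equals $(1,\infty)$ if $n=1$, where $P_0=d^{-1}$, and also if $d$ is constant, where Mihlin's theorem applies. Moreover, by \eqref{eq:slices}, estimate \eqref{eq:RH} holds on each slice $\{t\}\times Q$ for all $p<m_+(\cL)$.
\end{remark}

\section{Perturbed Hodge--Dirac operators}\label{sec:HD}

We adopt the setting of \cite[Sec.~2]{FMP}. Let $\Gamma\neq0$ be a homogeneous first-order operator with constant coefficients and $\Gamma^2=0$. The symbol of $\Pi=\Gamma+\Gamma^*$ is assumed to satisfy $|\xi||v|\les|\widehat\Pi(\xi)v|$ for $v\in\ran\widehat\Pi(\xi)$. Let $B_1,B_2\in\L^\infty$ be strictly accretive on the ranges of $\Gamma^*$ and $\Gamma$ in $\L^2$, respectively, and suppose that $\Gamma^*B_2B_1\Gamma^*=0$ and $\Gamma B_1B_2\Gamma=0$. The perturbed Hodge--Dirac operator is $\Pi_B\coloneqq\Gamma+B_1\Gamma^*B_2$.

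We double the number of components, a device that is also used in \cite{AAM2}, and put
\[
D\coloneqq\begin{bmatrix}0&\Gamma\\\Gamma^*&0\end{bmatrix},\quad
X\coloneqq\begin{bmatrix}1&B_1\end{bmatrix},\quad
Y\coloneqq\begin{bmatrix}B_2\\1\end{bmatrix},\quad
B^\circ\coloneqq\begin{bmatrix}B_2&0\\0&B_1\end{bmatrix}.
\]

\begin{lemma}\label{lem:HD}
Both $\Pi_B=XDY$ and $DB^\circ$ are Dirac-type operators, with the same operators $H_\tau$. The two coordinate projections $E_1$, $E_2$ commute with $H_0$.
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $\widehat\Pi(\xi)$ stay away from zero on the unit sphere. So its rank is locally constant. It is also even in $\xi$, and hence constant for $\xi\neq0$. Since $\widehat\Gamma^2=0$, this rank is twice that of $\widehat\Gamma(\xi)$, and so is the rank of $\widehat D(\xi)$. As $DYf=[\Gamma f,\Gamma^*B_2f]^\top$, we have $\Pi_B=XDY$ with equal domains.

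The space $\cH$ is $\overline{\ran\Gamma}\times\overline{\ran\Gamma^*}$. For $g\in\cH$,
\[
(YX-B^\circ)g=[B_2B_1g_2,g_1]^\top\in\ker D=\cH^\perp.
\]
Thus $YX$, like $B^\circ$, is strictly accretive on $\cH$, and Lemma~\ref{lem:accretive} applies to both. For $g\in\cH$, equation \eqref{eq:H} is the same for the two matrices. For $\tau=0$ it decouples into $\Gamma^*(B_2g_1-f_1)=0$ and $\Gamma(B_1g_2-f_2)=0$.
\end{proof}

In the terminology of \cite{FMP}, $\Pi_B$ \emph{Hodge decomposes} $\L^p$ if $B_1$ is bounded from below on $\overline{\ran_p\Gamma^*}$, if $B_2^*$ is bounded from below on $\overline{\ran_{p'}\Gamma}$, and if
\[
\L^p=\ker_p\Pi_B\oplus\overline{\ran_p\Gamma}\oplus\overline{\ran_pB_1\Gamma^*B_2}.
\]
Subscripts indicate the ambient Lebesgue space. Let $(p_H,p^H)$ be the largest open interval around $2$ of such exponents. Let $c_+$ be the supremum of all $p\geq2$ such that $B_1$ is bounded from below on $\overline{\ran_q\Gamma^*}$ for each $q\in[2,p]$.

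\begin{theorem}\label{thm:HD}
Let $\Pi_B$ be a perturbed Hodge--Dirac operator and $2<p<\infty$.
\begin{enumerate}
\item We have $p_+(\Pi_B)=m_+(\partial_t+\Pi_B)$.
\item We have $(p_H,p^H)=I(DB^\circ)$. Thus $p<p^H$ if and only if $\avg G{p,\bQ}\les\avg G{2,2\bQ}$ for all cubes $\bQ$ and all solutions in $2\bQ$ of
\begin{equation}\label{eq:splitsystem}
\partial_tG_1+\Gamma B_1G_2=0,\qquad\partial_tG_2+\Gamma^*B_2G_1=0,\qquad\cA G=0.
\end{equation}
\item We have $p^H=\min\{m_+(\partial_t+\Pi_B),c_+\}$.
\item If $B_1^{-1}\in\L^\infty$, then $\Res p$, $\Mey p$ and $p<p^H$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Combine Lemma~\ref{lem:HD} and Theorem~\ref{thm:Dirac}.

(ii) By \cite[Prop.~2.16]{FMP}, $\Pi_B$ Hodge decomposes $\L^q$ if and only if the compressions of $B_1$ to $\overline{\ran_q\Gamma^*}$ and of $B_2^*$ to $\overline{\ran_{q'}\Gamma}$ are isomorphisms. After dualizing the second condition, this says that $\PP B^\circ$ is an isomorphism of $\PP\L^q$. For $q\in\cJ$, the extension of $H_0$ is an inverse. Conversely, the spaces $\PP\L^q$ form a complex interpolation scale, and on an open interval of invertibility the inverses are compatible \cite[Thm.~8.1]{KMM}. So the inverse extends $H_0$ for $q\in(p_H,p^H)$. Hence $(p_H,p^H)=\cJ$, and we apply Theorem~\ref{thm:DB} to $DB^\circ$.

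(iii) We have $p^H\leq c_+$ by definition, and $p^H\leq m_+(\partial_t+\Pi_B)$ by Proposition~\ref{prop:slices}. Suppose that both inequalities are strict. By Proposition~\ref{prop:down} and interpolation, $XH_0$ is $\L^q$-bounded uniformly for $2\leq q\leq p^H$. By \v{S}ne\u{\char16}berg's stability theorem \cite{Sneiberg}, the lower bound for $B_1$ on $\overline{\ran_q\Gamma^*}$ is uniform for $q$ near $p^H$. For such $q<p^H$ and $f\in\Cc$ we know that $H_0E_jf\in E_j\PP\L^q$. Therefore
\[
\|H_0E_jf\|_q\les\|XH_0E_jf\|_q\les\|f\|_q\qquad(j=1,2),
\]
uniformly in $q$. Fatou's lemma gives $p^H\in\cJ$, contrary to (ii).

(iv) If $p<p^H$, then $\Res p$ holds by Propositions~\ref{prop:slices} and~\ref{prop:down}. By Proposition~\ref{prop:up}, $\Res p$ implies $\Mey p$. Assume $\Mey p$. Since $B_1^{-1}\in\L^\infty$, we have $|E_jg|\les|XE_jg|$ pointwise. So Lemma~\ref{lem:endpoint} applies to $S=H_0E_j=E_jH_0$ for $j=1,2$, and $p\in\cJ$.
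\end{proof}

\section{Counterexamples}\label{sec:examples}

The constant rank condition cannot be dropped from Theorem~\ref{thm:Dirac}. The operator $T=-\i\partial_1$ on $\R^2$ has $\Res p$ for all $p$, but $(t-\i x_1)\varphi(x_2)$ is a solution for every $\varphi\in\L^2_\loc(\R)$. The other limitations of our results are already visible among Hodge--Dirac operators in the plane.

\begin{proposition}\label{prop:examples}
For $n=2$, each of the following occurs for some perturbed Hodge--Dirac operator.
\begin{enumerate}
\item $p^H\leq4$, but $p_+(\Pi_B)=\infty$.
\item $\Mey4$ holds, but $\Res4$ fails.
\item The estimate $\avg{\partial_tF}{p,\bQ}\les\avg{\partial_tF}{2,2\bQ}$ for solutions of $\partial_tF+\Pi_BF=0$ fails for every $p>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify $\R^2$ with $\C$ and write $\partial$, $\bar\partial$ for the Wirtinger derivatives. Let $w$ be a bounded scalar function, and let $d$ be a bounded matrix function with $\re\langle d\nabla u,\nabla u\rangle\gtrsim\|\nabla u\|_2^2$ on $\W^{1,2}$. On functions with values in $\C\times\C^2\times\C^2$, put
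\[
\Gamma(u,v,v')\coloneqq(\Div v,0,0),\qquad B_1(u,v,v')\coloneqq(u,dv,wv),\qquad B_2\coloneqq1.
\]
The conditions of Section~\ref{sec:HD} hold, and $\Pi_B(u,v,v')=(\Div v,-d\nabla u,-w\nabla u)$. If $U$ is the first component of a solution $F$, then
\begin{equation}\label{eq:ex}
\partial_tF=(\partial_tU,d\nabla_xU,w\nabla_xU),\qquad\partial_t^2U+\Div_x(d\nabla_xU)=0.
\end{equation}

For (i) and (ii) we use the classical radial stretching $\Phi(z)\coloneqq z|z|^{-1/2}$. Its Beltrami coefficient $\mu\coloneqq\bar\partial\Phi/\partial\Phi$ has modulus $1/3$. Define $d$ by
\[
d\nabla u\coloneqq2\beta u\,[1,-\i]^\top,\qquad\beta u\coloneqq\bar\partial u-\mu\,\partial u.
\]
Then $\langle d\nabla u,\nabla u\rangle=4\langle\beta u,\bar\partial u\rangle$ has real part at least $\frac23\|\nabla u\|_2^2$, and $d\nabla\Phi=0$.

Let $\bQ=I\times Q$ have side length $2r$, and let $F$ be a solution with $\avg F{2,4\bQ}=r$. By Lemma~\ref{lem:Cacc}, $r^k\avg{\nabla_{t,x}\partial_t^kU(t)}{2,3Q}\les1$ for $t\in I$ and $k=0,1$. By \eqref{eq:ex}, $4\partial(\beta U)=-\partial_t^2U$. Interior regularity for $\partial$ and the Sobolev embedding in the plane give
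\begin{equation}\label{eq:ex2}
\avg{\partial_tU(t)}{q,2Q}+\avg{\beta U(t)}{q,2Q}\leq C_q\qquad(t\in I,\ q<\infty).
\end{equation}

\emph{Item (i).} Take $w=0$. By \eqref{eq:ex} and \eqref{eq:ex2}, $\Mey q$ holds for all $q<\infty$, so $p_+(\Pi_B)=\infty$. On the other hand, $G_1=0$ and $G_2=(0,\nabla\Phi,0)$ solve \eqref{eq:splitsystem}, and $\nabla\Phi\notin\L^4_\loc$. So $p^H\leq4$.

\emph{Item (ii).} Take $w=\1_{\{1<|z|<2\}}$. For $\Mey4$ it remains to show $\|w\nabla_xU(t)\|_{\L^4(Q)}\les r^{1/2}$ for $t\in I$. Let $v\coloneqq\chi(U(t)-\fint_{2Q}U(t))$, where $\chi$ is a standard cut-off between $Q$ and $2Q$. By \eqref{eq:ex2} and the Sobolev--Poincar\'e inequality, $h\coloneqq\beta v$ satisfies $\|h\|_q\les r^{2/q}$ for all $q<\infty$. Since $\Phi$ is quasiconformal, $v\circ\Phi^{-1}$ is a compactly supported function in $\W^{1,2}$. Cauchy's formula and a change of variables give
\[
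v(z)=\frac1\pi\int\frac{h(y)\,\partial\Phi(y)}{\Phi(z)-\Phi(y)}\,\d y=\kappa+\frac1\pi\int\frac{\Phi(z)\,\partial\Phi(y)}{\Phi(y)(\Phi(z)-\Phi(y))}\,h(y)\,\d y
\]
with a constant $\kappa$. Let $\frac12<|z|<3$. The last kernel is $O(|y|^{-1}|z-y|^{-1})$ for $|y|\leq6$ and $O(|y|^{-3/2})$ for $|y|>6$. By H\"older's inequality,
\[
|v(z)-\kappa|\les\|h\|_4+\|h\|_6\,\big\||y|^{-3/2}\big\|_{\L^{6/5}(2Q)}\les r^{1/2}+r^{1/3}r^{1/6}.
\]
On this annulus $\beta$ is elliptic with smooth coefficients. Interior estimates give $\|w\nabla v\|_4\les r^{1/2}$, and $\Mey4$ follows.

Suppose that $\Res4$ holds. For $u\in\W^{1,2}$ and $\tau\neq0$ we have
\[
(\i\tau+\Pi_B)\big(u,0,(\i\tau)^{-1}w\nabla u\big)=(\i\tau u,-d\nabla u,0).
\]
Applying $\Res4$ and letting $\tau\to0$ gives $\|w\nabla u\|_4\les\|d\nabla u\|_4$. Take $u(z)=\Phi(z)\psi(k^{-1}\log|z|)$ with $k\geq1$, where $\psi$ is smooth, $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. Then $w\nabla u=w\nabla\Phi\neq0$, whereas $\|d\nabla u\|_4^4\les k^{-3}$. For large $k$ this is a contradiction.

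\emph{Item (iii).} Take $w=0$ and $d\nabla u\coloneqq2\bar\partial u\,[1,-\i]^\top+\1_{\{|z|<1\}}\nabla u$. Let $u(z)\coloneqq z$ in the unit disc and $u(z)\coloneqq\frac32z-\frac12\bar z^{-1}$ outside. This function is Lipschitz. The field $d\nabla u$ equals $[1,\i]^\top$ inside and $\bar z^{-2}[1,-\i]^\top$ outside. Both pieces are divergence-free and have normal component $z$ on the circle. So $d\nabla u$ is a non-zero divergence-free field in $\L^2(\R^2)$, and $F\coloneqq(u,t\,d\nabla u,0)$ is a solution in $\R^3$. The estimate in (iii) on $\bQ_R$ would give $\|d\nabla u\|_{\L^p(Q_R)}\les R^{2/p-1}$. This fails for large $R$.
\end{proof}

\end{document}
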